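\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{roadmap}[theorem]{Roadmap}
\newtheorem{example}[theorem]{Example}

\newcommand{\RRR}{\mathcal{R}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}^0}

\title{Finitely presented semigroups of left I-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup is \emph{congruence-free} if its only congruences are equality and the universal relation, and \emph{bisimple} if it has a single $\DDD$-class. We solve the Boone--Higman problem for inverse semigroups: a finitely generated inverse semigroup has soluble word problem if and only if it embeds in a finitely presented congruence-free inverse monoid. This monoid may be taken to be finitely presented even as a semigroup. We obtain it as a semigroup of straight left I-quotients whose Ore rule encodes, in finitely many relations, the multiplication table of its own coefficients. A second construction by left quotients gives a finitely presented bisimple monoid containing every recursively presented semigroup, together with an inverse counterpart. This answers two questions of Maltcev.
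\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several algorithmic properties of algebras are characterised by embeddings. The first result of this kind is due to Higman \cite{higman}, who proved in 1961 that a finitely generated group is recursively presented exactly when it embeds in a finitely presented group. In 1974 Boone and Higman \cite{boonehigman} characterised the groups with soluble word problem as those which embed in a simple subgroup of a finitely presented group. They asked whether the simple group could itself be finitely presented. The history of this question is surveyed in \cite{survey}, and a positive answer was announced in September 2026 \cite{openai}.

Higman's theorem was extended to semigroups by Murski\u{\i} \cite{murskii} in 1967, and to inverse semigroups by Belyaev \cite{belyaev} in 1984. In a separate line of work, Preston \cite{preston} embedded every semigroup in a bisimple semigroup, and Reilly \cite{reilly} did the same within the class of inverse semigroups. Byleen showed that a countable semigroup embeds both in a $2$-generated bisimple monoid \cite{byleen84} and in a $2$-generated congruence-free semigroup \cite{byleen90}. These embeddings into bisimple and congruence-free semigroups do not provide finite presentations.

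In 2013 Maltcev \cite{maltcev} took up the Boone--Higman problem for semigroups, with congruence-free semigroups in the role of simple groups. He embedded every finite semigroup in a finitely presented congruence-free monoid; further examples of such monoids are in \cite{cmu}. He also asked whether every finitely presented semigroup embeds in a finitely presented bisimple monoid, or at least in a finitely presented regular monoid \cite[Questions 1.2 and 1.3]{maltcev}.

For inverse semigroups the Boone--Higman problem asks that the oversemigroup be inverse as well. This is a serious constraint. The idempotents created by any auxiliary generator must commute with all the others, and their semilattice must remain computable. Moreover, a finite presentation as an inverse semigroup need not yield one as a semigroup, as the free inverse semigroups show \cite{schein}. Our congruence-free monoids fit the following notion of Ghroda and Gould \cite{ghrodagould}, which goes back in substance to Clifford \cite{clifford}.

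\begin{definition}
A subsemigroup $P$ of an inverse semigroup $Q$ is a \emph{straight left I-order} in $Q$, and $Q$ is a \emph{semigroup of straight left I-quotients} of $P$, if each element of $Q$ has the form $a^{-1}b$ with $a,b\in P$ and $a\,\RRR\,b$ in $Q$.
\end{definition}

Gould and Schneider \cite{gouldschneider} characterised the straight left I-orders. Their key idea is to rebuild $Q$ from an \emph{Ore rule}, which rewrites $bc^{-1}$ as $u^{-1}v$, and a criterion for two fractions to be equal, both expressed within $P$. They use the rule to recognise left I-orders. Our construction has a similar rule, chosen so that it forces $Q$ to be congruence-free and is at the same time a consequence of finitely many relations. Our fractions have normal forms, so we can verify the construction directly instead of through the general conditions of \cite{gouldschneider}.

Our main result, Theorem~\ref{main}, states that a finitely generated inverse semigroup has soluble word problem if and only if it embeds in a congruence-free inverse monoid which is finitely presented as a semigroup. We are not aware of an earlier proof even of the consequence that Belyaev's embedding can be made to preserve solubility of the word problem. Our second result, Theorem~\ref{bisimple}, answers both questions of Maltcev positively, and also their inverse versions.

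Several of our tools are borrowed. The monoids of Section~\ref{sec:observations} are a variant of the inverse monoids of self-similar actions \cite{lawson,nekrashevych}, and the test for congruence-freeness follows the pattern of \cite{byleen90,maltcev}. Diophantine sets are used to prove Higman's theorem in \cite[Chapter IV]{lyndonschupp}. Lemma~\ref{guard} plays a part like that of the Rips construction \cite{rips}, and its proof uses Stephen's procedure \cite{stephen}. The sparse supports in Lemma~\ref{sparse} come from \cite{neumann}. Self-reference through the recursion theorem is a standard device, and we believe that self-reference also has a part in \cite{openai}; no result of that preprint is used here. Finally, Section~\ref{sec:bisimple} adapts the way in which Baumslag, Dyer and Miller \cite{bdm} obtain acyclic groups as ascending HNN extensions of a universal group.

In Section~\ref{sec:observations} we construct a family of semigroups of straight left I-quotients and give a condition for them to be congruence-free. Section~\ref{sec:main} is devoted to Theorem~\ref{main}. Section~\ref{sec:bisimple}, which may be read independently, treats bisimple monoids.

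Background on semigroups may be found in \cite{howie}, and on computability in \cite{rogers}. Maps act on the right. For an alphabet $B$ we put $B^{\pm1}=B\cup B^{-1}$, and $w^{-1}$ is the formal inverse of a word $w$. The natural partial order of an inverse semigroup is denoted by $\leq$.

\section{Observations on left I-quotients: normal forms and congruences}\label{sec:observations}

Let $T$ be an inverse monoid with zero $0\neq1$, and let $A$ be a non-empty set. We write $\MMM_A(T)$ for the monoid of $A\times A$ matrices over $T$ having at most one non-zero entry in each row and in each column. Its idempotents are the diagonal matrices with idempotent entries. It is an inverse monoid, in which a matrix is inverted by transposing it and inverting its entries.

\begin{definition}\label{defQ}
Let $\theta:T\to\MMM_A(T)$ be a homomorphism preserving $0$ and $1$. Then $Q(T,\theta)$ is the monoid generated by $T\cup A\cup A^{-1}$ subject to the multiplication table of $T$, to the identity and zero of $T$ being an identity and a zero, and to the following relations, for $t\in T$ and $a,b\in A$:
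\begin{itemize}
\item[(Q1)] $at=\theta(t)_{ab}\,b$ if $\theta(t)_{ab}\neq0$, and $at=0$ if row $a$ of $\theta(t)$ is zero;
\item[(Q2)] $tb^{-1}=a^{-1}\theta(t)_{ab}$ if $\theta(t)_{ab}\neq0$, and $tb^{-1}=0$ if column $b$ of $\theta(t)$ is zero;
\item[(Q3)] $aa^{-1}=1$, and $ab^{-1}=0$ if $a\neq b$.
\end{itemize}
\end{definition}

Relations (Q2) and (Q3) are our Ore rule. Since $\theta$ preserves inverses, (Q2) is the formal inverse of (Q1). Notice that
\begin{equation}\label{entry}
atb^{-1}=\theta(t)_{ab}.
\end{equation}

\begin{lemma}\label{normalform}
The non-zero elements of $Q(T,\theta)$ are the products $u^{-1}tv$ with $u,v\in A^*$ and $t\in T\setminus\{0\}$, and these expressions are unique. In particular, $T$ embeds in $Q(T,\theta)$.
\end{lemma}

\begin{proof}
Use the alphabet $(T\setminus\{1\})\cup A^{\pm1}$, reading $1$ as the empty word. Rewrite two adjacent letters of $T$ as their product, let $0$ absorb its neighbours, and apply (Q1)--(Q3) from left to right.

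No rule increases length. Count the pairs of positions at which a letter of $A$ precedes a letter of $T$, or a letter of $T$ precedes a letter of $A^{-1}$. Each length-preserving rule lowers this count, so rewriting terminates.

If a word contains $0$, then so do all its descendants, and they reduce to $0$. The other overlaps are $tt't''$, $att'$, $tt'b^{-1}$ and $atb^{-1}$. The first resolves by associativity, and the next two because $\theta$ is a monoid homomorphism. Both reductions of the last lead to $\theta(t)_{ab}$. Hence the system is confluent. Its irreducible words are $0$ and those in the statement.
\end{proof}

\begin{lemma}\label{isinverse}
The monoid $Q(T,\theta)$ is inverse, and $TA^*$ is a straight left I-order in it.
\end{lemma}

\begin{proof}
As $vv^{-1}=1$ for all $v\in A^*$, the element $v^{-1}t^{-1}u$ is an inverse of $u^{-1}tv$. The integer $|v|-|u|$ is additive on non-zero products. So if $u^{-1}tv$ is a non-zero idempotent, then $|u|=|v|$ and $vu^{-1}\neq0$. This gives $u=v$ and then $t^2=t$.

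Consider idempotents $u^{-1}eu$ and $v^{-1}fv$. If neither of $u,v$ is a suffix of the other, both of their products are $0$. Otherwise we may suppose that $v=wu$. Since $\theta$ takes idempotents to diagonal matrices of idempotents, there is an idempotent $e'\in T$ with $we=e'w$ and $ew^{-1}=w^{-1}e'$. The two products are then $v^{-1}e'fv$ and $v^{-1}fe'v$, which are equal. Thus $Q(T,\theta)$ is inverse.

By (Q1), $TA^*$ is a submonoid. Finally, $u^{-1}tv=(tt^{-1}u)^{-1}(tv)$, and both $tt^{-1}u$ and $tv$ are $\RRR$-related to $tt^{-1}$.
\end{proof}

\begin{lemma}\label{cfree}
The monoid $Q(T,\theta)$ is congruence-free provided that:
\begin{itemize}
\item[(C1)] for distinct $t,t'\in T$ there are $a,b\in A$ with $\{\theta(t)_{ab},\theta(t')_{ab}\}=\{0,1\}$;
\item[(C2)] if $t\neq0$, then $\theta(t)$ has at least two non-zero entries.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{entry} and (C1) with $t'=0$, the ideal generated by any non-zero element $u^{-1}tv$ contains $1$. It therefore suffices to show that a congruence $\rho$ other than equality relates $0$ to a non-zero element. Suppose that it does not. Choose distinct $\rho$-related elements $\alpha,\beta$ whose normal forms have, in total, as few letters from $A^{\pm1}$ as possible.

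Suppose that $\alpha=\alpha'a$ in normal form, with $a\in A$. If $\beta=\beta'b$ with $b\in A$, multiply on the right by $a^{-1}$. For $a=b$ this gives the shorter pair $\alpha',\beta'$, and for $a\neq b$ it gives $\alpha'\,\rho\,0$. If instead $\beta=u^{-1}t$, use (C2) to find a non-zero column $b\neq a$ of $\theta(t)$. Then $\alpha b^{-1}=0$ and $\beta b^{-1}\neq0$. Each case is a contradiction.

So neither element involves a letter of $A$, and dually neither involves a letter of $A^{-1}$. Thus $\alpha,\beta\in T$, and (C1) with \eqref{entry} gives $0\,\rho\,1$, a final contradiction.
\end{proof}

\begin{example}
If $T=\{0,1\}$ and $|A|\geq2$, we recover the polycyclic monoid of Nivat and Perrot \cite{nivatperrot} and the fact that it is congruence-free.
\end{example}

\section{The congruence-free case}\label{sec:main}

\begin{theorem}\label{main}
For a finitely generated inverse semigroup $S$, the following are equivalent:
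\begin{enumerate}[(i)]
\item $S$ has soluble word problem;
\item $S$ embeds in a congruence-free inverse monoid which is finitely presented as an inverse monoid;
\item $S$ embeds in a congruence-free inverse monoid which is finitely presented as a semigroup.
\end{enumerate}
\end{theorem}

It is clear that (iii) implies (ii). That (ii) implies (i) is the familiar argument of Kuznetsov (see \cite{survey}). Let $Q$ be the monoid in (ii). We may assume that it has distinct elements $\alpha,\beta$. Two words $u,v$ are unequal in $Q$ exactly when $\alpha=\beta$ follows from the defining relations together with $u=v$. So both equality and inequality of words are recursively enumerable, and the word problem is soluble in $Q$ and hence in $S$.

For the rest of the section we assume (i) and prove (iii).

\begin{roadmap}
We shall find $T\supseteq S$ and $\theta$ satisfying (C1) and (C2). The difficulty is that Definition~\ref{defQ} includes the whole multiplication table of $T$. We arrange that one matrix in the image of $\theta$ lists the elements of $T$ along its diagonal. The table of $T$ is a Diophantine set, and this allows us to express it by a single relation between matrices, supported by finitely many auxiliary relations.

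Two obstacles remain. First, these relations might define an inverse monoid with insoluble word problem, to which our construction of $T$ would not apply. We therefore impose them only after multiplication by an idempotent $dd^{-1}$, and Lemma~\ref{guard} shows that the resulting inverse monoid $G$ has soluble word problem. Second, $T$ is built from $G$ and $S$, using Lemma~\ref{sparse}, whereas the relations of $G$ depend on the table of $T$. We close this circle in Lemma~\ref{fixedpoint}.

Lemma~\ref{theta} provides $\theta$. In Lemmas~\ref{points}--\ref{finite} we show that the factor $dd^{-1}$ is absorbed by the denominators, and derive every relation of $Q(T,\theta)$ from a finite list.
\end{roadmap}

\begin{lemma}\label{guard}
Let $B$ be a finite alphabet, let $d\notin B$, and let $R$ be a finite set of pairs of words over $B^{\pm1}$. Let $G$ be the inverse monoid generated by $B\cup\{d\}$ subject to
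\[
dd^{-1}u=dd^{-1}v\quad((u,v)\in R),\qquad x^{-1}dx\leq d\quad(x\in B^{\pm1}).
\]
Then the word problem of $G$ is soluble, uniformly in $R$, and no non-empty word represents $1$.
\end{lemma}

\begin{proof}
Here $z\leq d$ abbreviates $z=zz^{-1}d$. Sending all generators to $0$ defines a homomorphism $G\to\{0,1\}$, which proves the last assertion.

We work with finite graphs having two roots and edges labelled by $B\cup\{d\}$. An edge traversed backwards reads the inverse of its label. Given a word $w$, start with a path reading $w$, rooted at its ends. Apply the following operations for as long as possible, always giving priority to (O1).
\begin{itemize}
\item[(O1)] Identify two edges having the same label and either the same source or the same target.
\item[(O2)] If a path from $\alpha$ to $\beta$ reads $x^{-1}dx$ with $x\in B^{\pm1}$, and there is no $d$-edge from $\alpha$ to $\beta$, add one.
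\item[(O3)] Let $(u,v)$ or $(v,u)$ lie in $R$, and let $\alpha$ be the source of a $d$-edge. If some path from $\alpha$ to $\beta$ reads $u$ but none reads $v$, attach such a path (identifying $\alpha$ with $\beta$ if $v$ is empty).
\end{itemize}

\textbf{Termination}: Give the vertices integer heights so that $d$-edges raise height by one and other edges preserve it. Each operation respects this assignment. New vertices come only from (O3), and have the same height as $\alpha$. Hence only the finitely many heights on the original path ever occur.

Let $N_h$ be the total number of vertices of height $h$ that are ever created, including the original ones. A use of (O3) at height $h$ involves a $d$-edge from $\alpha$ to some $\alpha'$. Charge this use to the ordered pair $(u,v)$ and to a created vertex, of height $h+1$, whose current image is $\alpha'$. The same charge cannot occur again. Indeed, at any later use of (O3) the operation (O1) is unavailable. So the only $d$-edge into the image of $\alpha'$ comes from the image of $\alpha$, and the only path reading $u$ from there ends at the image of $\beta$. A path reading $v$ already joins these vertices.

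It follows that there are at most $2|R|N_{h+1}$ uses of (O3) at height $h$, and that $N_h\leq|w|+1+cN_{h+1}$ for a constant $c$. By downward induction on $h$, (O3) is used finitely often. After its last use no vertices are created, so vertices are identified only finitely often. After that, (O2) is used at most once for each pair of vertices, and (O1) can only remove duplicate edges. The process therefore stops, at a graph $\Delta_w$.

\textbf{Correctness}: The letters act by partial bijections on the vertices of $\Delta_w$. As no operation applies, this is an action of $G$, and $w$ takes the first root to the second. So if $w\leq w'$ in $G$, then $w'$ does the same.

Conversely, suppose that $w'$ reads a path from the first root to the second. Take any action of $G$ by partial bijections, and points with $\xi w=\eta$. By induction on the operations, $\Delta_w$ has a label-preserving map to the graph of this action taking its roots to $\xi$ and $\eta$. Hence $\xi w'=\eta$. Applying this to the Wagner--Preston representation gives $w\leq w'$. Thus we can decide $\leq$, and so equality.
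\end{proof}

In the symmetric inverse monoid $\mathcal{I}_{\ZZ}$, let $j$ be the map $m\mapsto m+1$ and let $e$ be the identity map of $\{0\}$.

\begin{lemma}\label{sparse}
Let $D$ be a finitely generated inverse semigroup with soluble word problem. Then $D$ embeds in $\mathcal{I}_{\ZZ}$ so that no element of $D$ is the empty map or the identity, and so that the inverse monoid $U$ generated by $D$, $j$ and $e$ has soluble word problem. An algorithm for $U$ can be found effectively from one for $D$.
\end{lemma}

\begin{proof}
Let $D$ act on two disjoint copies of itself by the Wagner--Preston representation. This action is faithful and computable, domains are decidable, and every domain has at least two points. Numbering the elements of $D$ by their first representative words, we transfer the action to a decidable set $\Sigma$ of powers of $2$.

For $m\neq0$, the set $\Sigma\cap(\Sigma+m)$ has at most one element, and we can compute it. So for $x,x'\in D$ the map $xj^mx'$ has at most one point in its domain, and can be computed too. Hence every word in the generators of $U$ can be effectively converted into one of three forms: a power of $j$; a product $j^axj^b$ with $x\in D$; or an explicitly given map with at most one point in its domain.

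Maps of different forms are distinct, as we see from their domains. If $j^axj^b=j^{a'}x'j^{b'}$, then the common domain has two points and lies in $(\Sigma-a)\cap(\Sigma-a')$, whence $a=a'$. Similarly $b=b'$, and so $x=x'$. Equality in $U$ is therefore decidable.
\end{proof}

We now introduce the relations which will carry the table of $T$. Let $W_0,W_1,\dots$ be the standard enumeration of the recursively enumerable subsets of $\ZZ^3$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{matiyasevich}, recursively enumerable sets are Diophantine. Thus there are $k\geq5$ and an integer polynomial $F$ such that, for all $n\in\NN$,
\begin{equation}\label{dioph}
(y_1,y_2,y_3)\in W_n\iff F(n,y_1,\dots,y_{k-1})=0\text{ for some }y_4,\dots,y_{k-1}\in\ZZ.
\end{equation}
Write a point of $\ZZ^k$ as $y=(\bar y,y_k)$. Let $\Gamma$ be the group of all permutations
\[
(\bar y,y_k)\mapsto(\bar yL+c,\ \pm y_k+g(\bar y)),
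\]
where $L$ is a signed permutation matrix, $c\in\ZZ^{k-1}$, and $g$ is an integer polynomial of degree at most $2\deg F$. The maps $(\bar y,y_k)\mapsto(\bar y,y_k+g(\bar y))$ form a finitely generated abelian normal subgroup, with finitely generated virtually abelian quotient. So $\Gamma$ is polycyclic-by-finite. In particular, it is finitely presented and all its subgroups are finitely generated.

Fix a finite generating set $C$ of $\Gamma$ which contains:
\begin{itemize}
\item the unit translations $\tau_1,\dots,\tau_k$;
\item the maps $\nu_1,\nu_k$ changing the signs of $y_1,y_k$, respectively;
\item the maps $\pi_2,\pi_3$ exchanging $y_1$ with $y_2,y_3$, respectively;
\item the maps adding to $y_k$ a monomial in $\bar y$ of degree at most $2\deg F$.
\end{itemize}
By a \emph{$C$-word} we mean a word over $C^{\pm1}$. From $n$ we can compute a $C$-word $\alpha_n$ representing $(\bar y,y_k)\mapsto(\bar y,y_k-F(n,\bar y)^2)$.

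Put $B=C\cup\{H,K\}$, where $H$ and $K$ are new letters. For a word $w$ and a $C$-word $\gamma$, write $w^\gamma=\gamma w\gamma^{-1}$. Let $R_n$ consist of the following pairs, written as equations.
\begin{itemize}
\item[(R1)] A fixed finite monoid presentation of $\Gamma$ over $C^{\pm1}$, including $xx^{-1}=1$ for all $x\in C^{\pm1}$.
\item[(R2)] $\tau_i^{\pm1}H=H\tau_i^{\pm1}$ for $i<k$, and $\tau_i^{\pm1}K=K\tau_i^{\pm1}$ for $i>1$.
\item[(R3)] $H^{\tau_k^{-1}}H=H^{\tau_k^{-1}}$ and $H^{\tau_k}H=H$.
\item[(R4)] $H^{-1}=H$ and $K^{-1}=K^{\nu_1}$.
\item[(R5)] $Z_nK=Z_nK^{\pi_2}K^{\pi_3}$, where $Z_n=H^{\alpha_n}H^{\nu_k}$.
\end{itemize}

Let $G_n$ be the inverse monoid obtained from $R_n$ in Lemma~\ref{guard}, and let $U_n$ be obtained from $D=G_n\times S^1$ in Lemma~\ref{sparse}. Then $S$ embeds in $U_n$. Since $G_n\setminus\{1\}$ is a subsemigroup, we may regard $G_n$ as a submonoid of $U_n$, identifying $g\neq1$ with $(g,1)$ and $1$ with the identity map. It does not contain the empty map $0$. Define
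\[
T_n=\{(g,g,g):g\in G_n\}\ \cup\ \{(0,u,0):u\in U_n\}\ \cup\ \{(0,0,u):u\in U_n\}.
\]
This is an inverse submonoid of $U_n^3$ which has a zero and contains a copy of $S$. We write its elements as $t=(t_0,t_1,t_2)$ and identify $g\in G_n$ with $(g,g,g)$. Let $j_1,e_1,f_1$ be the elements $(0,j,0)$, $(0,e,0)$, $(0,1,0)$, and define $j_2,e_2,f_2$ likewise. The idempotents $f_i=j_ij_i^{-1}$ are central, and every $t\notin G_n$ satisfies $t=f_it$ for some $i$.

All the $T_n$ are generated by one finite alphabet $X$, closed under formal inversion. It consists of $B^{\pm1}$, $d^{\pm1}$, a letter $0$ which is its own formal inverse, and two copies of the generators of $U_n$ with their inverses. By Lemmas~\ref{guard} and~\ref{sparse}, the word problem of $T_n$ over $X$ is soluble uniformly in $n$. List $X^*$ effectively as $w_0,w_1,\dots$, with $w_0$ empty, and put $w_{-m}=w_m^{-1}$.

\begin{lemma}\label{fixedpoint}
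There is an $n$ such that
\[
W_n=\{(c,a,b)\in\ZZ^3: w_c=w_aw_b\text{ in }T_n\}.
\]
\end{lemma}

\begin{proof}
The set on the right is decidable uniformly in $n$, so it equals $W_{\sigma(n)}$ for a total computable function $\sigma$. By Kleene's recursion theorem \cite[Chapter 11]{rogers}, $W_{\sigma(n)}=W_n$ for some $n$.
\end{proof}

We fix this $n$ and omit it from $R_n$, $G_n$, $T_n$, $W_n$ and $Z_n$. Let $\varepsilon(m)$ be the element of $T$ represented by $w_m$. Put $h(m)=1$ for $m\geq0$ and $h(m)=0$ for $m<0$.

Define matrices in $\MMM_{\ZZ^k}(T)$ as follows. For $x\in C$, let $\theta_0(x)$ be the permutation matrix with entries $1$ at the positions $(y,yx)$. Let $\theta_0(d)$ be the identity. Let $\theta_0(H)$ and $\theta_0(K)$ be diagonal, with entries $h(y_k)$ and $\varepsilon(y_1)$, respectively, at $(y,y)$. Next put
\[
A=\ZZ^k\ \dot\cup\ \bigl(\ZZ\times\{1,2\}\times\{1,2\}\bigr).
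\]

\begin{lemma}\label{theta}
The map $\theta_0$ extends to a monoid homomorphism on $G$. For $t\in T$, let $\theta(t)\in\MMM_A(T)$ be block diagonal, where:
\begin{itemize}
\item the block on $\ZZ^k$ is $\theta_0(t)$ if $t\in G$, and is zero otherwise;
\item the block on $\ZZ\times\{i\}\times\{l\}$ is the $0$--$1$ matrix of the partial bijection $t_i$.
\end{itemize}
Then $Q=Q(T,\theta)$ is a congruence-free inverse monoid containing $S$.
\end{lemma}

\begin{proof}
If $\theta_0(w)$ is diagonal, then so is $\theta_0(w^\gamma)$, and its entry at $y$ is the entry of $\theta_0(w)$ at $y\gamma$. It follows at once that the matrices satisfy (R1)--(R4); for (R4) note that $\varepsilon(-m)=\varepsilon(m)^{-1}$. The entry of $\theta_0(Z)$ at $y$ is
\begin{equation}\label{Zvalue}
h\bigl(y_k-F(n,\bar y)^2\bigr)\,h(-y_k).
\end{equation}
This is $1$ if $y_k=F(n,\bar y)=0$, and is $0$ otherwise. In the first case $\varepsilon(y_1)=\varepsilon(y_2)\varepsilon(y_3)$ by \eqref{dioph} and Lemma~\ref{fixedpoint}. So (R5) holds. As $\theta_0(d)$ is the identity, all the defining relations of $G$ are satisfied.

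Since $T\setminus G$ is an ideal, $\theta$ is a homomorphism, and it preserves $0$ and $1$. An element $t\in T$ is determined by the pair $(t_1,t_2)$, which gives (C1). If $t\neq0$, then some $t_i$ with $i\in\{1,2\}$ is non-empty, and it occurs in two blocks. This gives (C2). Now apply Lemmas~\ref{normalform}, \ref{isinverse} and~\ref{cfree}.
\end{proof}

It remains to present $Q$. Let $p\in A$ be the origin of $\ZZ^k$, and let $r_{il}=(0,i,l)\in A$. Choose finitely many $C$-words which generate, as a monoid, the stabiliser of the origin in $\Gamma$. Let $M$ be the \emph{monoid} generated by $X$ and the letters $p^{\pm1}$, $r_{il}^{\pm1}$, subject to the following finitely many relations and their formal inverses.
\begin{itemize}
\item[(P1)] $x0=0=0x$ for every generator $x$.
\item[(P2)] $dd^{-1}u=dd^{-1}v$ for $(u,v)\in R$. Also $zz^{-1}d=z$ and $z^{-1}zd^{-1}=z^{-1}$, for $z=x^{-1}dx$ with $x\in C^{\pm1}$.
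\item[(P3)] $pp^{-1}=1$, $pd=pd^{-1}=p$, and $ps=p$ for each chosen generator $s$ of the stabiliser.
\item[(P4)] $pH=p$ and $p\tau_k^{-1}H=0$. Also $p\tau_1^mK=w_mp\tau_1^m$ for those $m\geq0$ with $|w_m|\leq1$.
\item[(P5)] $pf_i=0$, $r_{il}e_i=r_{il}$, $r_{il}r_{il}^{-1}=1$, and $r_{il}r_{il'}^{-1}=0$ for $l\neq l'$.
\end{itemize}
All of these hold in $Q$, so there is a natural homomorphism $M\to Q$. We do not yet know that $M$ is inverse. However, formal inversion induces an involutory anti-automorphism of $M$, which we still denote by ${}^{-1}$.

\begin{lemma}\label{points}
For a $C$-word $w$, the element $pw$ of $M$ depends only on the image $y$ of the origin under $w$. Denoting it by $p_y$, we have
\[
p_y\gamma=p_{y\gamma},\qquad p_yp_y^{-1}=1,\qquad p_yd^{\pm1}=p_y,\qquad p_yu=p_yv
\]
for all $y\in\ZZ^k$, all $C$-words $\gamma$ and all $(u,v)\in R$.
\end{lemma}

\begin{proof}
We show by induction on $|w|$ that $q=pw$ satisfies $qd^{\pm1}=q$. For the empty word this is in (P3). Suppose that it holds for $q$. Then $qdd^{-1}=q$, so (P2) gives
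\begin{equation}\label{atq}
qu=qv\quad\text{for all }(u,v)\in R.
\end{equation}
Let $x\in C^{\pm1}$ and $z=x^{-1}dx$. By (R1) we have $qxx^{-1}=q$, and hence $qxz^{\pm1}=qd^{\pm1}x=qx$. Therefore
\[
qxd=qxzz^{-1}d=qxz=qx,\qquad qxd^{-1}=qxz^{-1}zd^{-1}=qxz^{-1}=qx.
\]
This completes the induction.

By \eqref{atq}, the relations (R1) may be applied anywhere within $w$ without changing $pw$. So $pw$ depends only on the element of $\Gamma$ represented by $w$, and by (P3) only on its coset modulo the stabiliser. As $\Gamma$ is transitive, $p_y$ is defined for every $y$. Finally, $p_yp_y^{-1}=pww^{-1}p^{-1}=pp^{-1}=1$.
\end{proof}

Say that a word $w$ \emph{has value $c\in M$ at $y$} if $p_yw=cp_y$. Lemma~\ref{points} shows that values are unique, and that if $w$ has value $c$ at $y\gamma$, then $w^\gamma$ has value $c$ at $y$. If $w$ and $w'$ have values $c$ and $c'$ at $y$, then $ww'$ has value $cc'$ there. By (R2), if $H$ has a value at $y$, then it has that value at all points with the same last coordinate. The same holds for $K$ and the first coordinate.

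\begin{lemma}\label{table}
Words over $X$ which are equal in $T$ are equal in $M$. Under the resulting homomorphism $T\to M$, the letters $H$, $H^{-1}$, $K$, $K^{-1}$ have the respective values $h(y_k)$, $h(y_k)$, $\varepsilon(y_1)$, $\varepsilon(y_1)^{-1}$ at each $y$.
\end{lemma}

\begin{proof}
By (P4), $H$ has value $h(y_k)$ whenever $y_k\in\{0,-1\}$. If $H$ has value $1$ at $y\tau_k^{-1}$, then (R3) gives
\[
p_yH=p_yH^{\tau_k^{-1}}H=p_yH^{\tau_k^{-1}}=p_y.
\]
If $H$ has value $0$ at $y\tau_k$, then $p_yH=p_yH^{\tau_k}H=0$. By induction in both directions, $H$ has value $h(y_k)$ everywhere. Consequently $Z$ has the value \eqref{Zvalue} at $y$.

Write $K[m]=u$ to mean that $K$ has value $u$ at the points with first coordinate $m$. We claim that
\begin{equation}\label{rule}
(c,a,b)\in W,\quad K[a]=u,\quad K[b]=v\qquad\text{imply}\qquad K[c]=uv.
\end{equation}
Indeed, by \eqref{dioph} there is a point $y=(c,a,b,y_4,\dots,y_{k-1},0)$ at which $Z$ has value $1$. The words $K^{\pi_2}$ and $K^{\pi_3}$ have values $u$ and $v$ there. So (R5) gives
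\[
p_yK=p_yZK=p_yZK^{\pi_2}K^{\pi_3}=uvp_y,
\]
proving the claim.

By (P4), $K[m]=w_m$ when $m\geq0$ and $|w_m|\leq1$. A longer word is a concatenation of two shorter ones, so Lemma~\ref{fixedpoint}, \eqref{rule} and induction on length give $K[m]=w_m$ for all $m\geq0$.

Now let $a\geq0$ and $c\in\ZZ$ be such that $w_a=w_c$ in $T$. Then $(c,a,0)\in W$, and so $K[c]=w_a$. If $c\geq0$, uniqueness of values yields $w_a=w_c$ in $M$, which is the first assertion. For arbitrary $c$ we obtain $K[c]=\varepsilon(c)$. The values of $H^{-1}$ and $K^{-1}$ follow from (R4).
\end{proof}

\begin{lemma}\label{finite}
The natural homomorphism $M\to Q$ is an isomorphism.
\end{lemma}

\begin{proof}
Map $T$ to $M$ by Lemma~\ref{table}; this preserves $0$, $1$ and the involution. Map $y\in\ZZ^k$ to $p_y$ and $(m,i,l)$ to $r_{il}j_i^m$, and map $A^{-1}$ by means of the involution. The composite with $M\to Q$ fixes each generator of $Q$, and the images generate $M$. So it is enough to verify (Q1)--(Q3) in $M$.

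\textbf{Relations (Q1) and (Q2)}: Let $y\in\ZZ^k$. For each $x\in B^{\pm1}\cup\{d^{\pm1}\}$, Lemmas~\ref{points} and~\ref{table} show that $p_yx$ is as prescribed by (Q1). As $\theta$ is a homomorphism, the same follows for $p_yt$ with $t\in G$. If $t\notin G$, then $t=f_it$ for some $i$. Writing $p_y=pw$ and using the centrality of $f_i$, we get $p_yt=pf_iwt=0$.

Next, $r_{il}j_i^mt=r_{il}(e_ij_i^mt)$. In $T$, the bracket equals $e_ij_i^{m'}$ if $t_i$ maps $m$ to $m'$, and equals $0$ if $t_i$ is undefined at $m$. This proves (Q1), and (Q2) follows on applying the involution.

\textbf{Relation (Q3)}: We know that $p_yp_y^{-1}=1$. Since $e_ij_i^mj_i^{-m}=e_i$, we also have
\[
(r_{il}j_i^m)(r_{il'}j_i^m)^{-1}=r_{il}r_{il'}^{-1},
\]
which is as required by (P5).

For each remaining pair $a\neq b$ we find, after interchanging $a$ and $b$ if necessary, an element $t\in T$ such that $\theta(t)_{aa}=1$ and column $b$ of $\theta(t)$ is zero. Then $ab^{-1}=atb^{-1}=0$ by (Q1) and (Q2), and $ba^{-1}=0$ by the involution.

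If $a=(m,i,l)$, take $t=j_i^{-m}e_ij_i^m$. If $a,b\in\ZZ^k$, we can make their last coordinates differ by adding to $y_k$ a suitable linear function of $\bar y$. After a translation and possibly a change of sign, we have $\gamma\in\Gamma$ with $(a\gamma)_k=0>(b\gamma)_k$. Take $t=H^\gamma$.
\end{proof}

Thus $Q$ is finitely presented as a monoid, and hence as a semigroup. Together with Lemma~\ref{theta}, this proves Theorem~\ref{main}.

\section{Bisimple semigroups of left quotients}\label{sec:bisimple}

We now place no condition on the word problem. A semigroup, or an inverse semigroup, is \emph{recursively presented} if it has a presentation with generators $x_0,x_1,\dots$ and a recursively enumerable set of relations.

\begin{theorem}\label{bisimple}
\begin{enumerate}[(i)]
\item There is a finitely presented bisimple monoid in which every recursively presented semigroup embeds.
\item There is a bisimple inverse monoid, finitely presented as an inverse monoid, in which every recursively presented inverse semigroup embeds.
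\end{enumerate}
\end{theorem}

A bisimple monoid is regular, so (i) answers both of Maltcev's questions. We prove the two parts together. In the \emph{inverse case}, all semigroups and presentations in the next two lemmas are to be read as inverse ones. Embeddings need not preserve identities. We use two published results, each valid in both cases.
\begin{itemize}
\item[(E1)] A finitely generated, recursively presented semigroup embeds in a finitely presented one \cite{murskii,belyaev}.
\item[(E2)] Every semigroup embeds in a bisimple one \cite{preston,reilly}.
\end{itemize}
We also note that if $V$ is bisimple and $e\in V$ is idempotent, then $eVe$ is bisimple. For $V$ and $eVe$ are regular, and any idempotents $f,g\in eVe$ have the form $f=aa'$ and $g=a'a$ with $a,a'$ mutually inverse in $V$. Then $a=fag$ and $a'=ga'f$ lie in $eVe$.

\begin{lemma}\label{universal}
There is a finitely presented monoid $M$ in which every recursively presented semigroup embeds.
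\end{lemma}

\begin{proof}
Let $V$ be recursively presented. We first embed it in a finitely presented semigroup, using a device of Sierpi\'nski. Represent $V$ faithfully by partial maps of an infinite set $\Omega$, taking partial bijections in the inverse case. Identify $\Omega$ with $\NN\times\Omega$, and define
\[
b:\omega\mapsto(0,\omega),\qquad c:(m,\omega)\mapsto(m+1,\omega),\qquad g:(m,\omega)\mapsto(m,\omega x_m).
\]
If $b',c'$ are the partial inverses of $b,c$, then $x_m=bc^mg(c')^mb'$. So adjoining five generators and these relations to the presentation of $V$ gives a finitely generated, recursively presented semigroup in which $V$ embeds. Now apply (E1).

The disjoint union of an effective list of all finite presentations defines a recursively presented semigroup. Each finitely presented semigroup $V$ embeds in it, as we see by mapping the other generators to the identity of $V^1$. Embed this semigroup in a finitely presented one, and adjoin an identity to obtain $M$.
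\end{proof}

\begin{lemma}\label{sandwich}
For this monoid $M$ there are an injective semigroup endomorphism $\phi$ and a bisimple subsemigroup $V$ with $M\phi\subseteq V\subseteq M$.
\end{lemma}

\begin{proof}
An element $w$ of a monoid is $\DDD$-related to $1$ if and only if there are $a,a',b,b'$ with
\begin{equation}\label{factor}
w=ab,\qquad a'a=1,\qquad bb'=1.
\end{equation}
Indeed, these equations give $w\,\RRR\,a\,\LLL\,1$. Conversely, if $w\,\RRR\,a\,\LLL\,1$, choose $a',b'$ with $a'a=1$ and $a=wb'$, and put $b=a'w$.

Start with a finite presentation of $M$. For each word $w$ in its generators, adjoin four new generators and the relations \eqref{factor}. Repeat this for the enlarged alphabet, and continue through all finite stages. The union is a recursive presentation of a bisimple monoid $V_0$.

By (E2) and the remark following it, $M$ is a submonoid of some bisimple monoid. In that monoid we can choose values for the new generators, stage by stage. Hence the natural map $M\to V_0$ is injective. By Lemma~\ref{universal}, $V_0$ is isomorphic to a subsemigroup $V$ of $M$. Let $\phi$ be the composite $M\to V_0\to M$.
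\end{proof}

We now prove Theorem~\ref{bisimple}.

\begin{proof}
Let $Q$ be the monoid obtained from $M$ by adjoining generators $t,t'$ and the relations
\begin{equation}\label{hnn}
t't=1,\qquad txt'=x\phi,
\end{equation}
where $x$ runs through a finite set, containing $1$, which generates $M$ as a semigroup. Then $tmt'=m\phi$ for all $m\in M$. Putting $e_i=1\phi^i$, we obtain the Ore rule
\[
tm=(m\phi)t,\qquad mt'=t'(m\phi),\qquad t^i(t')^i=e_i.
\]
So each element of $Q$ is a fraction $(t')^imt^l$ with $i,l\geq0$ and $m\in M$. Moreover,
\begin{equation}\label{equalfractions}
(t')^imt^l=(t')^i(e_ime_l)t^l=(t')^{i+1}(m\phi)t^{l+1}.
\end{equation}

\textbf{A model for $Q$}: Taking the direct limit along $\phi$ gives a semigroup $N\supseteq M$ and an automorphism $\Phi$ of $N$ extending $\phi$, with $N=\bigcup_{i\geq0}M\Phi^{-i}$. By Lemma~\ref{sandwich}, $N$ is also the ascending union of the bisimple monoids $V\Phi^{-i}$. So $N$ is bisimple and regular. Give $N\times\ZZ$ the product
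\[
(a,s)(b,s')=(a(b\Phi^s),\,s+s').
\]
If $ae=a$, then $(a,0)(e,s)=(a,s)$ and $(a,s)(e\Phi^{-s},-s)=(a,0)$. Hence $(a,s)\,\RRR\,(a,0)$, and $N\times\ZZ$ is bisimple.

Put $e_s=1\Phi^s$ for all $s\in\ZZ$, where $1$ is the identity of $M$. These idempotents form a descending chain. The local submonoid of $N\times\ZZ$ at $(e_0,0)$ is
\[
Q'=\{(a,s):a=e_0ae_s\}.
\]
It is bisimple, and it contains a copy of $M$.

\textbf{Identification}: The assignment $m\mapsto(m,0)$, $t\mapsto(e_1,1)$, $t'\mapsto(e_0,-1)$ respects \eqref{hnn}. It defines a homomorphism $Q\to Q'$ under which
\[
(t')^imt^l\mapsto\bigl((e_ime_l)\Phi^{-i},\,l-i\bigr).
\]
Given $(a,s)\in Q'$, choose $i\geq\max(0,-s)$ with $m=a\Phi^i\in M$. Then $(a,s)$ is the image of $(t')^imt^{i+s}$, so the map is onto.

If two fractions have the same image, use \eqref{equalfractions} to give them the same $i$. They then have the same $l$ and the same $e_ime_l$, and are equal by \eqref{equalfractions} again. Thus $Q\cong Q'$, which proves (i).

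In the inverse case $N$ is inverse, and hence so are $N\times\ZZ$ and $Q$, with $t'=t^{-1}$. Consider the inverse monoid given by the finite presentation of $M$, the generator $t$, and \eqref{hnn} with $t^{-1}$ in place of $t'$. It is a quotient of $Q$, and it maps onto $Q$ compatibly with the generators. So it is isomorphic to $Q$, and (ii) follows.
\end{proof}

\section*{Open Question}

Our two constructions achieve congruence-freeness and bisimplicity separately, and we have not been able to combine them. Does every finitely generated inverse semigroup with soluble word problem embed in a finitely presented inverse monoid which is both congruence-free and $0$-bisimple?

\begin{thebibliography}{99}

\bibitem{bdm} G. Baumslag, E. Dyer and C. F. Miller III, On the integral homology of finitely presented groups, \emph{Topology} 22 (1983), 27--46.

\bibitem{survey} J. Belk, C. Bleak, F. Matucci and M. C. B. Zaremsky, Progress around the Boone--Higman conjecture, \emph{EMS Surv. Math. Sci.} (2025), doi:10.4171/EMSS/101.

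\bibitem{belyaev} V. Ya. Belyaev, Imbeddability of recursively defined inverse semigroups in finitely presented semigroups, \emph{Siberian Math. J.} 25 (1984), 207--212.

\bibitem{boonehigman} W. W. Boone and G. Higman, An algebraic characterization of groups with soluble word problem, \emph{J. Austral. Math. Soc.} 18 (1974), 41--53.

\bibitem{byleen84} K. Byleen, Embedding any countable semigroup in a 2-generated bisimple monoid, \emph{Glasgow Math. J.} 25 (1984), 153--161.

\bibitem{byleen90} K. Byleen, Embedding any countable semigroup in a 2-generated congruence-free semigroup, \emph{Semigroup Forum} 41 (1990), 145--153.

\bibitem{cmu} A. J. Cain, V. Maltcev and A. Umar, A countable family of finitely presented infinite congruence-free monoids, arXiv:1304.4687.

\bibitem{clifford} A. H. Clifford, A class of $d$-simple semigroups, \emph{Amer. J. Math.} 75 (1953), 547--556.

\bibitem{ghrodagould} N. Ghroda and V. Gould, Semigroups of inverse quotients, \emph{Period. Math. Hungar.} 65 (2012), 45--73.

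\bibitem{gouldschneider} V. Gould and G. Schneider, Semigroups of straight left inverse quotients, arXiv preprint, May 2022.

\bibitem{higman} G. Higman, Subgroups of finitely presented groups, \emph{Proc. Roy. Soc. London Ser. A} 262 (1961), 455--475.

\bibitem{howie} J. M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{lawson} M. V. Lawson, A correspondence between a class of monoids and self-similar group actions I, \emph{Semigroup Forum} 76 (2008), 489--517.

\bibitem{lyndonschupp} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{maltcev} V. Maltcev, Finite semigroups embed in finitely presented congruence-free monoids, arXiv:1301.5336.

\bibitem{matiyasevich} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{murskii} V. L. Murski\u{\i}, Isomorphic imbeddability of semigroups with countable sets of defining relations in finitely defined semigroups, \emph{Math. Notes} 1 (1967), 145--149.

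\bibitem{nekrashevych} V. Nekrashevych, Self-similar inverse semigroups and Smale spaces, \emph{Internat. J. Algebra Comput.} 16 (2006), 849--874.

\bibitem{neumann} B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 34 (1959), 465--479.

\bibitem{nivatperrot} M. Nivat and J.-F. Perrot, Une g\'en\'eralisation du mono\"{\i}de bicyclique, \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 824--827.

\bibitem{openai} OpenAI, Finite algebraic envelopes and the Boone--Higman conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{preston} G. B. Preston, Embedding any semigroup in a $\DDD$-simple semigroup, \emph{Trans. Amer. Math. Soc.} 93 (1959), 351--355.

\bibitem{reilly} N. R. Reilly, Embedding inverse semigroups in bisimple inverse semigroups, \emph{Quart. J. Math. Oxford} 16 (1965), 183--187.

\bibitem{rips} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982), 45--47.

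\bibitem{rogers} H. Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem{schein} B. M. Schein, Free inverse semigroups are not finitely presentable, \emph{Acta Math. Acad. Sci. Hungar.} 26 (1975), 41--52.

\bibitem{stephen} J. B. Stephen, Presentations of inverse monoids, \emph{J. Pure Appl. Algebra} 63 (1990), 81--112.

\end{thebibliography}

\end{document}
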